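\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\lra}[1]{\langle #1\rangle}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The optimal uniqueness region]{The optimal uniqueness region for 3D semilinear wave equations satisfying the null condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.~Yu proved that two global solutions of a semilinear wave system with the null condition in $\R^{1+3}$ agree outside a hyperboloid, provided that their data agree outside a ball and their radiation fields agree outside a light cone. For the linear equation they agree in a strictly larger region. We show that no point can be added to Yu's region, already for $\Box u=\pm u^3$ or $\Box u=\pm u^5$ with small data. To do so we construct exact smooth solutions supported in an arbitrarily thin tube around a null segment. In particular, Holmgren's theorem fails for these equations. We also strengthen the uniqueness theorem: the hyperboloid may be replaced by the zero set of a function which is convex along null lines, and no rate of convergence at null infinity is needed.
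\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We consider systems of semilinear wave equations in $\R^{1+3}_{t,x}$,
\begin{equation}\label{swe}
\Box u^I=(-\partial_t^2+\Delta_x)u^I=Q^I(u,\partial u),\qquad I=1,\dots,N,
\end{equation}
where $Q$ is smooth and satisfies the null condition. With summation over repeated indices, this means that
\[
Q^I(u,v)=A^{\alpha\beta}_{I,JK}v^J_\alpha v^K_\beta+O(|u|^3+|v|^3),\qquad A^{\alpha\beta}_{I,JK}\xi_\alpha\xi_\beta=0\ \text{ for all null }\xi .
\]
Small $C_c^\infty$ data give global solutions (Klainerman \cite{Kl}, Christodoulou \cite{Ch}). Such a solution has a radiation field $F_0(q,\omega)$, where $r=|x|$, $q=r-t$ and $\omega=x/r$. We ask how much of a solution is determined by a part of its data and a part of its radiation field.

Fix $|R_2|<R_1$ and put
\begin{equation}\label{h0}
h_0(t,x):=r^2-(t+R_2)^2-(R_1^2-R_2^2)=r^2-t^2-2R_2t-R_1^2 .
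\end{equation}
Yu \cite[Theorem 1]{Yu} proved that two global solutions with $C_c^\infty$ data, having the same data for $|x|\geq R_1$ and the same radiation field for $q>R_2$, agree in $\{t\geq0,\ h_0\geq0\}$. For $Q=0$ he obtained the larger region
\[
\{t\geq 0,\quad r-t\geq R_2,\quad r+t\geq R_1\},
\]
and he left open whether the nonlinear result can be improved \cite[Remark 1.7]{Yu}. In this paper we show that $\{h_0\geq0\}$ is exactly the region of uniqueness. We also prove uniqueness under weaker hypotheses and for a much larger family of regions.

\subsection{Radiation fields}
Radiation fields go back to Friedlander \cite{Fr}. Let $Z$ denote any of the translations, rotations, Lorentz boosts, or the scaling field. In \cite[Definition 1.1]{Yu}, a solution $u$ has the radiation field $F_0\in C^1$ if $ru(r-q,r\omega)\to F_0(q,\omega)$ as $r\to\infty$, and
\begin{equation}\label{rad}
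\sum_{|I|\leq1}|Z^I(u-r^{-1}F_0(r-t,\omega))|\lesssim t^{-2}\lra{r-t},\qquad r>t/2\gtrsim1 .
\end{equation}
Our counterexamples have radiation fields in this strong sense. For uniqueness we need less.

\begin{defn}
Let $-\infty\leq q_0<\infty$. A pair $(u,\wt u)$ of smooth solutions to \eqref{swe} in $t\geq0$ is \emph{$q_0$-admissible} if, for some $R>0$, their data agree for $|x|\geq R$ and
\begin{equation}\label{decay}
\sum_{|I|\leq1}(|Z^Iu|+|Z^I\wt u|)\lesssim\lra{t+r}^{-1}\lra{t-r}^{-1},\qquad t\geq0,\quad q_0<r-t<R.
\end{equation}
The pair has \emph{the same radiation} at $(q,\omega)$ if $\lim_{r\to\infty}r(u-\wt u)(r-q,r\omega)=0$.
\end{defn}

Every pair considered in \cite[Theorem 1]{Yu} is $q_0$-admissible for all finite $q_0$; see \cite[Remark 1.1.2]{Yu}. Solutions with small $C_c^\infty$ data satisfy \eqref{decay} with $q_0=-\infty$, by \cite{Ch}.

\subsection{Unique continuation}
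For linear wave equations with analytic coefficients, Holmgren's theorem gives unique continuation across every timelike surface. By the work of Tataru \cite{Ta} and others, analyticity in time is enough. For smooth coefficients, H\"ormander's theorem \cite{H4} requires strong pseudoconvexity. Alinhac and Baouendi \cite{AB} showed that without it uniqueness can fail for a suitable potential; see \cite{GS,Inv} for recent linear examples. The hyperboloid $h_0=0$ is ruled by null lines, so it just fails to be strongly pseudoconvex.

These examples do not settle the problem for a given nonlinear equation, in which the potential cannot be chosen. M\'etivier \cite{Me} showed that Holmgren's theorem fails for certain analytic nonlinear equations (see also \cite{H93}), but these are not wave equations. For semilinear waves with analytic nonlinearity, Laurent and Loyola \cite{LL} proved unique continuation under the geometric control condition. Their survey \cite{LL2} describes the state of the problem.

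Uniqueness from null infinity is studied in \cite{ASS,AS,BS}. Closest to \cite{Yu} is the work of Lei, Ren and Yang \cite{LRY} on the focusing energy-critical equation. They arrive at the same hyperboloid, and they too point out the gap between it and the linear region.

\subsection{The main theorems}
Our counterexamples are scalar equations $\Box u=f(u)$, where $f\in C^\infty(\R)$ is real analytic near $0$ and
\begin{equation}\label{f}
f(u)=\kappa u^p+O(u^{p+1}),\qquad \kappa\neq0,\quad p\geq3\text{ odd}.
\end{equation}
These equations satisfy the null condition. All solutions are real valued.

\begin{thm}\label{main}
Fix $|R_2|<R_1$ and define $h_0$ by \eqref{h0}.
\begin{enumerate}[\rm(i)]
\item If a $(-R_1)$-admissible pair has the same data for $|x|>R_1$ and the same radiation for $q>R_2$, then $u=\wt u$ in $\{t\geq0,\ h_0\geq0\}$.
\item Let $f$ satisfy \eqref{f}, and let $t_*>0$ and $h_0(t_*,x_*)<0$. Then $\Box u=f(u)$ has a global smooth solution with
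\[
u(t_*,x_*)\neq0,
\]
whose data are supported in $\{|x|<R_1\}$, and whose radiation field satisfies \eqref{rad} and vanishes for $q>R_2$. The data can be taken arbitrarily small in any $C^n$ norm.
\item If a $(-\infty)$-admissible pair has the same data for $|x|<R_1$ and the same radiation for $q<R_2$, then $u=\wt u$ in $\{t\geq0,\ h_0\leq0\}$. For $\Box u=\pm u^3$, no point with $t>0$ can be added to this region.
\end{enumerate}
\end{thm}

Taking $\wt u=0$ in (ii), we see that no point with $t>0$ can be added to the region in (i) or in Yu's theorem. Theorem \ref{main} will follow from the next two theorems.

\begin{defn}
A continuous function $h$ on $\{t\geq0\}$ is a \emph{barrier} if it is convex on every null segment, and if the quotient $h/(\lra{t+r}\lra{t-r})$ has the following finite limits: a limit $h_\infty(q,\omega)$ as $t\to\infty$, $r-t\to q$, $x/r\to\omega$, for each $(q,\omega)\in\R\times\mathbb S^2$, and a limit as $t-r\to\infty$.
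\end{defn}

\begin{thm}\label{uniq}
Let $(u,\wt u)$ be $q_0$-admissible, and let $h$ be a barrier with $h\leq0$ for $r-t\leq q_0$. Suppose that $u$ and $\wt u$ have the same data where $h(0,\cdot)>0$ and the same radiation where $h_\infty>0$. Then $u=\wt u$ in $\{h>0\}$.
\end{thm}

\begin{thm}\label{beam}
Let $f$ satisfy \eqref{f}. Fix $y\in\R^3$, $\omega\in\mathbb S^2$, $T,\rho,\eta_*>0$ and $n\in\mathbb N$. There is a solution $u\in C^\infty([-T,T]\times\R^3)$ of $\Box u=f(u)$ with $\norm{u}_{C^n}\leq\eta_*$, such that
\[
u(t,x)=0\quad\text{if }|x-y-t\omega|\geq\rho,\qquad\qquad u(t,y+t\omega)>0\quad\text{if }|t|\leq T.
\]
\end{thm}

We call these solutions \emph{beams}.

\begin{rmk}
Theorem \ref{uniq} contains both parts of \cite[Theorem 1]{Yu}; see Section \ref{s52}. It does not require either solution to have compactly supported data or a radiation field. The set where the radiation is compared may depend on $\omega$.
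\end{rmk}

\begin{rmk}
Theorem \ref{beam} disproves Holmgren's theorem for $\Box u=f(u)$. Take $y=0$, $\omega=(0,0,1)$, $T=1$ and $\rho<1/4$. The maximum of $x_1-t^2/4$ over $\supp u$ is attained at a point with $|t|<1$. The level surface through this point is analytic and timelike. The solution vanishes on one side of it, but not near the point. We know of no earlier example of this kind for a wave equation with analytic nonlinearity.
\end{rmk}

\begin{rmk}
The solutions in Theorem \ref{main}(ii) vanish identically in $r-t\geq R_2$ for large $t$. Taking $f=-u^5$, we see that the region of \cite[Remark 3]{LRY} is also optimal in three space dimensions.
\end{rmk}

\begin{rmk}
Theorem \ref{beam} is false for even $p$. The integral of $\Box u$ over a null hyperplane vanishes if $u$ has compact support on it. If $f$ has a sign, this forces $u=0$ on the hyperplane. For even $p$, and for purely quadratic null forms, we do not determine the best region for each individual equation.
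\end{rmk}

\subsection{Idea of the proofs}
For Theorem \ref{uniq} we use a conformal inversion to turn null infinity into a light cone, as in \cite{Ch}. Its use for unique continuation is taken from \cite{LRY}. We extend the difference of the solutions by zero across the cone. H\"ormander's theorem then gives a maximum principle on its support.

The main work is Theorem \ref{beam}. Suppose that an exact solution has size $\eps$ outside a tube. Cutting it off creates an error $E$ of size about $\eps$ in a thin shell. In this shell we add high frequency waves of amplitude $\eps^{1/p}$ which travel along the tube. Their resonant $p$-fold interactions cancel $E$, and all other interactions are removed by geometric optics without enlarging the support. The previous solution has size only $\eps$ in the shell, so it hardly interacts with the new waves. We obtain an exact solution of size about $\eps^{1+1/p}$ outside a slightly wider tube, and we iterate. The frequencies grow more slowly than any power of $1/\eps$, so the limit is smooth.

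Waves running along the boundary of the support also underlie the linear examples of \cite{AB}. Cancelling an error by the mean of an oscillating nonlinear term is the idea of convex integration \cite{Na,DS}. Qu and Zhang \cite{QZ} have used it to construct non-unique weak solutions of a semilinear wave equation.

\section{Preliminaries}

\subsection{Notations}
We write $A\lesssim B$ if $A\leq CB$, and $\lra s=(1+s^2)^{1/2}$. The Minkowski form is $\mathbf m(X,X)=-X_0^2+|X'|^2$ for $X=(X_0,X')$. Finite speed of propagation and uniqueness for the Cauchy problem are used freely.

\subsection{The conformal inversion}\label{sinv}
Fix $R>0$ and put $T_0=R+1$. For $t\geq0$ and $r-t<T_0$, set
\[
X=(t+T_0,x),\qquad Y=\frac{X}{-\mathbf m(X,X)},\qquad \Omega=-\mathbf m(Y,Y)=\frac1{(t+T_0)^2-r^2}.
\]
Then $X=Y/\Omega$, and
\[
a:=Y_0+|Y'|=\frac1{t+T_0-r},\qquad b:=Y_0-|Y'|=\frac1{t+T_0+r},\qquad\Omega=ab .
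\]
The set $\{t>0,\ r-t<T_0\}$ is mapped onto
\[
\M=\{\Omega>0,\ Y_0>T_0\Omega\},\qquad\text{with closure}\quad\overline\M=\{\Omega\geq0,\ Y_0\geq T_0\Omega\}.
\]
The set $\M$ lies between the cone $\{b=0\}$ and a spacelike graph $\Sigma_0$ above it, which is the image of $\{t=0\}$. The point $\frac a2(1,\omega)$ of the cone corresponds to the point $(q,\omega)$ of null infinity with $q=T_0-1/a$. The vertex corresponds to $t-r\to\infty$. The region $r-t\leq R$ becomes the bounded region $a\leq1$, in which $\Omega\sim\lra{t+r}^{-1}\lra{t-r}^{-1}$.

If $\phi=\Omega\Phi$, conformal covariance gives
\begin{equation}\label{conf}
\Box_{t,x}\phi=\Omega^3\,\Box_Y\Phi .
\end{equation}
In the variables $Y$, each $Z$ has polynomial coefficients and $Z\Omega/\Omega$ is a polynomial. Hence
\begin{equation}\label{Zconf}
\sum_{|I|\leq1}|Z^I\phi|\lesssim\Omega\,(|\Phi|+|\partial_Y\Phi|)\qquad\text{for }a\leq1 .
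\end{equation}

The inversion maps null segments to null segments, and $\Omega$ is affine on each of them. If $Y=\theta_1Y^1+\theta_2Y^2$ is a convex combination on such a segment, then $X=\sum_i\theta_i\Omega(Y^i)X^i/\Omega(Y)$ is a convex combination as well. Thus, for a barrier $h$, the function
\begin{equation}\label{H}
H:=\Omega h
\end{equation}
is convex on null segments in $\M$. By the definition of a barrier, $H$ extends continuously to $\overline\M$. On the cone, away from the vertex, it has the sign of $h_\infty$.

\subsection{Small global solutions}
We call $u$ \emph{regular} if $u=0$ for $r-t\geq R$ and $u=\Omega U$ with $U\in C^\infty(\overline\M)$.

\begin{lem}\label{reg}
A regular $u$ satisfies the bound in \eqref{decay} with $q_0=-\infty$. It has the radiation field $F_0=|Y'|U|_{b=0}$, and \eqref{rad} holds. If $f$ is smooth and $f(u)=O(u^3)$, then smooth data supported in $\{|x|\leq R\}$ and small in a suitable $C^n$ norm give a regular global solution of $\Box u=f(u)$.
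\end{lem}

\begin{proof}
The decay follows from \eqref{Zconf}. Since $ru=|Y'|U$ is a smooth function of $(a,b,\omega)$, we have $ru-F_0=b\Psi(a,b,\omega)$ with $\Psi$ smooth. For $r>t/2\geq1$ and $a\leq1$ we have $Za,Z\omega=O(1)$, $Zb=O(b)$ and $Zr=O(r)$. This gives \eqref{rad}.

The last claim is Christodoulou's argument \cite{Ch}. By \eqref{conf} the equation becomes $\Box U=\Omega^{-3}f(\Omega U)$, whose right side is smooth in $(Y,U)$ and vanishes at $U=0$. The data on $\Sigma_0$ are small and compactly supported. The local theory therefore gives a smooth solution down to $Y_0=0$.
\end{proof}

\subsection{The local unique continuation property}

\begin{lem}\label{ucp}
Let $\Phi\in H^1_{\rm loc}$ be $\R^N$-valued, with $\Box\Phi\in L^2_{\rm loc}$ and $|\Box\Phi|\lesssim|\Phi|+|\partial\Phi|$ near a point $Y_*\in\supp\Phi$. Let $\psi$ be smooth, with $\psi''(Y_*)(\ell,\ell)>0$ for all null $\ell\neq0$. Then $\psi|_{\supp\Phi}$ has no local maximum at $Y_*$.
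\end{lem}

\begin{proof}
Suppose first that $d\psi(Y_*)\neq0$. H\"ormander's theorem \cite[Theorem 28.3.4]{H4} says that if the level set of $\psi$ is strongly pseudoconvex at $Y_*$, and $\Phi=0$ in $\{\psi>\psi(Y_*)\}$ near $Y_*$, then $\Phi=0$ near $Y_*$. For vector valued $\Phi$ one adds the Carleman estimates of the components, as in \cite[Section 2.5]{Yu}.

The real pseudoconvexity condition follows from our hypothesis. The complex one, at $\xi+i\lambda\,d\psi$ with $\lambda>0$, has to be checked only when $\xi$ and $d\psi$ are both null. It then reads $\psi''(\xi,\xi)+\lambda^2\psi''(d\psi,d\psi)>0$, with indices raised, and this also follows from the hypothesis.

Now let $Y_*=0$ be a local maximum with $d\psi(0)=0$. For small $c>0$, the form $P(Y)=\psi''(0)(Y,Y)-c|Y|^2$ is positive on nonzero null vectors. It is negative on $(\supp\Phi\cap\B)\setminus\{0\}$ for a small closed ball $\B$ centered at $0$. If $\ell\neq0$ is a small null vector, then $P(\cdot+\ell)$ attains its maximum over $\supp\Phi\cap\B$ in the interior of $\B$. The maximum is at least $P(\ell)>0$, so the gradient does not vanish there, by Euler's identity. This contradicts the first case.
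\end{proof}

\subsection{Norms and cutoffs}\label{snorm}
In this subsection and in Sections \ref{s3} and \ref{s4} we use the coordinates
\[
\tau=\tfrac12(t+x_3),\qquad s=x_3-t,\qquad z=(s,x_1,x_2),\qquad\text{in which}\quad\Box=2\partial_\tau\partial_s+\partial_1^2+\partial_2^2 .
\]
For $\nu\geq1$ and $\zeta\in\R^3$, put $|\zeta|_\nu=\max(|\zeta_1|/\nu^2,|\zeta_2|/\nu,|\zeta_3|/\nu)$. Let $g=\int e^{i(\xi\tau+\zeta\cdot z)}\,d\widehat g(\xi,\zeta)$, where $\widehat g$ is a finite complex measure. For $M\geq1$ and $\frac12\leq\vartheta\leq1$, define
\[
\norm g_{M,\nu,\vartheta}=\int\exp\big(|\xi/M|^{1/2}+\vartheta|\zeta|_\nu^{1/2}\big)\,d|\widehat g|,\qquad\norm g_{M,\nu}=\norm g_{M,\nu,1}.
\]
The exponent is even and subadditive, so these are Banach algebra norms, invariant under complex conjugation. They decrease as $M$ and $\nu$ increase, and
\begin{equation}\label{Cn}
\norm g_{C^n}\leq C_n(M+\nu^2)^n\norm g_{M,\nu}.
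\end{equation}

All cutoffs are real and of Gevrey class $3/2$. The Fourier transform of a compactly supported function of this class is $O(e^{-c|\cdot|^{2/3}})$. For a compact set $S\subset\{|z|\leq1\}$, there is a cutoff $\chi(z)$, equal to $1$ near $S$ and supported within distance $1/\nu$ of $S$, with
\begin{equation}\label{cut}
\sum_{|\alpha|\leq2}\norm{\partial^\alpha\chi}_{M,\nu}\leq C\nu^5 .
\end{equation}
To obtain it, convolve the indicator function of the $1/(2\nu)$-neighborhood of $S$ with a fixed mollifier at scale $1/(4\nu)$, and use $|\zeta|_\nu\leq|\zeta|/\nu$. We also fix a cutoff $\beta_0(\tau)$, equal to $1$ on $[-1,1]$ and supported in $(-\pi/2,\pi/2)$.

\section{Cancellation of an error by resonant waves}\label{s3}

In this section and the next, constants depend only on $f$ unless stated otherwise. Let $L,M\geq1$ be integers and let $\nu\geq1$. Set
\begin{equation}\label{par}
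\mu=L^4M,\qquad\nu'=\mu^6\nu,\qquad\norm\cdot'=\norm\cdot_{\mu,\nu'} .
\end{equation}
We write $A\lessapprox B$ if $A\leq(\nu')^CB$. We write $g=\E(A)$ if $g$ agrees in $\{|\tau|<1\}$ with a function $g_1$ such that $\norm{g_1}'\lessapprox A$. If $g$ is real, we may take $g_1$ real.

\begin{prop}\label{key}
Let $L$ be larger than a constant, and let $S\subset\{|z|\leq1\}$ be compact. Let $E$ be real and supported in $\R\times S$, with $\norm E_{M,\nu}\leq\eps\leq1$. Then there is a real function $W$, vanishing where $\operatorname{dist}(z,S)>1/\nu$, such that
\[
\norm W'\lessapprox\eps^{1/p},\qquad\Box W-\kappa W^p+E=\E\big(e^{-L}\eps^{1/p}+\eps^{2-1/p}\big).
\]
\end{prop}

The function $W$ will contain $p$ waves, counted with multiplicity, for each Fourier mode of $E$ in $\tau$. One of them carries the Fourier coefficient, and the others have constant amplitude on $S$. We first set up geometric optics, then choose the phases, and then construct the amplitudes.

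\subsection{Setup}
Put $\lambda=\mu^8\nu^2$, so that $(\nu')^2=\lambda\mu^4$. Amplitudes are measured in the decreasing family of norms
\[
\norm g_j=\norm g_{M,\nu,1-j/(4L)},\qquad0\leq j\leq2L .
\]
Since $\sup_{y>0}y^ke^{-\sqrt y/(4L)}\leq C_kL^{2k}$, we have
\begin{equation}\label{cauchy}
\nu^{-2}\norm{\partial_sg}_{j+1}+\nu^{-1}\norm{\partial_1g}_{j+1}+\nu^{-2}\norm{(\partial_1^2+\partial_2^2)g}_{j+1}\leq CL^4\norm g_j .
\end{equation}
Since $\mu\geq4M$ and $\nu'\geq4\nu$, we also have
\begin{equation}\label{prime}
\norm g'\leq\norm g_{2L},\qquad\norm{\partial_\tau g}'\leq CM\norm g_{2L}.
\end{equation}

We use real phases $\theta=\xi\tau+\sigma s+\eta x_1$ satisfying
\begin{equation}\label{adm}
|\xi|\leq C_0\mu,\qquad\lambda\leq|\sigma|\leq C_0\lambda\mu^3,\qquad\eta^2\leq C_0\lambda\mu^4,
\end{equation}
where $C_0$ depends only on $p$. For these, $\norm{e^{i\theta}}'\leq C$. Put $\gamma=\eta^2/(2\sigma)$, so that $|\gamma|\leq C\mu^4$, and define
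\[
D_\theta=\partial_\tau+i(\xi+\gamma),\qquad K_\theta=-2i\gamma\partial_s+2i\eta\partial_1+\partial_1^2+\partial_2^2 .
\]
A direct computation gives $e^{-i\theta}\Box e^{i\theta}=2i\sigma D_\theta+2D_\theta\partial_s+K_\theta$. Let
\[
J_\theta g=\beta_0e^\tau(D_\theta+1)^{-1}(\beta_0e^{-\tau}g),\qquad B_\theta=\frac i{2\sigma}(2\partial_s+J_\theta K_\theta).
\]
Here $(D_\theta+1)^{-1}$ is a Fourier multiplier in $\tau$ of modulus at most $1$. Thus $J_\theta$ is bounded in each $\norm\cdot_j$, uniformly in all parameters, and $D_\theta J_\theta g=g$ for $|\tau|<1$. Consequently
\begin{equation}\label{factor}
\Box(e^{i\theta}A)=2i\sigma e^{i\theta}D_\theta(1-B_\theta)A\qquad\text{for }|\tau|<1 .
\end{equation}
By \eqref{cauchy}, \eqref{adm} and $L^4\leq\mu$,
\begin{equation}\label{small}
\norm{B_\theta g}_{j+1}\leq\frac{CL^4}\lambda\big(\mu^4\nu^2+\lambda^{1/2}\mu^2\nu\big)\norm g_j\leq\frac C\mu\norm g_j .
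\end{equation}
We take $L$ so large that each constant of the form $C/\mu$ below is at most $e^{-1}$.

The operators $J_\theta$ and $B_\theta$ are local in $z$, so they do not enlarge the support in $z$. Complex conjugation turns them into $J_{-\theta}$ and $B_{-\theta}$.

\begin{lem}\label{wkb}
Let $\theta$ satisfy \eqref{adm}, let $0\leq j\leq L$, and put $A=\sum_{l=0}^{L-1}B_\theta^lg$. Then $\norm A_{j+L}\leq2\norm g_j$ and
\[
\Box(e^{i\theta}A)=2i\sigma e^{i\theta}D_\theta g+\E(e^{-L}\norm g_j).
\]
\end{lem}

\begin{proof}
We have $(1-B_\theta)A=g-B_\theta^Lg$, and $\norm{B_\theta^lg}_{j+l}\leq e^{-l}\norm g_j$ by \eqref{small}. Now apply \eqref{factor} and \eqref{prime}.
\end{proof}

\subsection{The resonances}
Let $\mathcal N$ be the set of odd integers $m$ with $|m|\leq\mu$. Put
\[
k_1=-p^2,\qquad k_2=-1,\qquad k_3=p^2+p-2,\qquad n_m=\sgn(m)\,(N_0+|m|+N_1m^2),
\]
where $N_0=7p^5\mu^3$ and $N_1=2p^2\mu$. Note that $k_1+(p-2)k_2+k_3=0$.

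\begin{lem}\label{res}
Let $m_1,\dots,m_p\in\mathcal N$ and $i_1,\dots,i_p\in\{1,2,3\}$. Then $\sum_jk_{i_j}n_{m_j}=0$ if and only if all the $m_j$ are equal and $(i_j)$ is a permutation of $(1,2,\dots,2,3)$.
\end{lem}

\begin{proof}
The condition is clearly sufficient. Suppose that the sum vanishes, and put $\alpha_i=\sum_{j:\,i_j=i}\sgn m_j$. The sum differs from $N_0\sum_i\alpha_ik_i$ by at most $p\cdot2p^2\cdot3p^2\mu^3<N_0$. Hence
\[
0=\sum_i\alpha_ik_i=p^2(\alpha_3-\alpha_1)+\big((p-2)\alpha_3-\alpha_2\big).
\]
As $\sum|\alpha_i|\leq p$, the last bracket has modulus less than $p^2$. So $\alpha=\alpha_3(1,p-2,1)$. Since $p$ is odd, $\sum\alpha_i$ is odd, and therefore $\alpha_3=\pm1$. It follows that the $m_j$ all have the same sign, say positive, and that $(i_j)$ is as claimed.

We are left with $\sum_jk_{i_j}m_j+N_1\sum_jk_{i_j}m_j^2=0$. The first sum has modulus at most $k_3\mu<N_1$, so both sums vanish. Let $m$ be the $m_j$ with $i_j=3$. Then $\sum_jk_{i_j}(m_j-m)^2=0$. Since $k_1,k_2<0$, all the $m_j$ equal $m$.
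\end{proof}

For $m\in\mathcal N$ with $m>0$, define $\theta_{m,i}=\xi_{m,i}\tau+\sigma_{m,i}s+\eta_{m,i}x_1$ by
\[
\sigma_{m,i}=\lambda k_in_m,\qquad(\eta_{m,1},\eta_{m,2},\eta_{m,3})=((p-2)\eta_m,-\eta_m,0),\qquad\xi_{m,i}=-\frac{\eta_{m,i}^2}{2\sigma_{m,i}}\geq0 .
\]
Here $\eta_m>0$ is determined by
\[
\xi_{m,1}+(p-2)\xi_{m,2}=\frac{\eta_m^2}{2\lambda n_m}\Big(\frac{(p-2)^2}{p^2}+p-2\Big)=m .
\]
Put $\theta_{-m,i}=-\theta_{m,i}$. For all $m\in\mathcal N$ we then have
\begin{equation}\label{sum}
D_{\theta_{m,i}}=\partial_\tau,\qquad\theta_{m,1}+(p-2)\theta_{m,2}+\theta_{m,3}=m\tau .
\end{equation}
Note that $|\xi_{m,i}|\leq\mu$, $|n_m|\leq C\mu^3$ and $\eta_m^2\leq C\lambda\mu^4$, and that each $\sigma_{m,i}$ is a nonzero integer multiple of $\lambda$. So, for a suitable $C_0$, \eqref{adm} holds for every $\theta_{m,i}$, and for every sum of $p$ of them in which the coefficient of $s$ is not zero.

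\subsection{The amplitudes}
Let $\chi$ be the cutoff \eqref{cut} for $S$. For $i=1,2$, put $A_{m,i}=\sum_{l=0}^{L-1}B_{\theta_{m,i}}^l\chi$. Every term of $B_\theta$ contains a derivative in $z$, so $B_\theta\chi=0$ near $\R\times S$. By Lemma \ref{wkb} and \eqref{sum},
\begin{equation}\label{pump}
A_{m,i}=1\text{ on }\R\times S,\qquad\norm{A_{m,i}}_L\lessapprox1,\qquad\Box(e^{i\theta_{m,i}}A_{m,i})=\E(e^{-L}),\qquad i=1,2 .
\end{equation}
The third amplitudes must solve the wave equation approximately and also reproduce $E$. We arrange both in one recursion.

\begin{lem}\label{signal}
There are functions $A_{m,3}=\overline{A_{-m,3}}$, $m\in\mathcal N$, supported in $\R\times S$, such that
\[
\norm{A_{m,3}}_L\leq C\eps,\qquad\Box(e^{i\theta_{m,3}}A_{m,3})=\E(e^{-L}\eps),\qquad\sum_{m\in\mathcal N}e^{im\tau}A_{m,3}=E+\E(e^{-L}\eps).
\]
\end{lem}

\begin{proof}
For odd $m$, put
\[
[g]_m(z)=\frac1\pi\int\beta_0(\tau)g(\tau,z)e^{-im\tau}\,d\tau,\qquad w_m=e^{|m/M|^{1/2}}=\norm{e^{im\tau}}_j .
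\]
The functions $e^{im\tau}$ with $m$ odd form an orthogonal basis of $L^2(-\pi/2,\pi/2)$. Hence $g=\sum_m[g]_me^{im\tau}$ for $|\tau|<1$. We have $w_m\leq e^{|\xi/M|^{1/2}}e^{|m-\xi|^{1/2}}$, and the sum $\sum_m|\widehat{\beta_0}(m-\xi)|e^{|m-\xi|^{1/2}}$ is bounded uniformly in $\xi$. Therefore
\begin{equation}\label{four}
\sum_{m\text{ odd}}w_m\norm{[g]_m}_j\leq C\norm g_j .
\end{equation}
If $|m|>\mu$, then $\norm{e^{im\tau}}'=w_me^{-(L^2-1)|m/\mu|^{1/2}}\leq e^{-L}w_m$. Thus
\begin{equation}\label{tail}
\sum_{m\in\mathcal N}[g]_me^{im\tau}=g+\E(e^{-L}\norm g_j).
\end{equation}

Write $B_m=B_{\theta_{m,3}}$. For $m\in\mathcal N$ and $0\leq j<L$, define recursively
\[
c_{m,0}=[E]_m,\qquad G_j=\sum_{m\in\mathcal N}e^{im\tau}B_mc_{m,j},\qquad c_{m,j+1}=B_mc_{m,j}-[G_j]_m .
\]
All these functions are supported in $\R\times S$. By induction, $G_j$ is real and $c_{-m,j}=\overline{c_{m,j}}$. Let $\Lambda_j=\sum_{m\in\mathcal N}w_m\norm{c_{m,j}}_j$. By \eqref{small} and \eqref{four},
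\[
\Lambda_0\leq C\eps,\qquad\norm{G_j}_{j+1}+\Lambda_{j+1}\leq\frac C\mu\Lambda_j\leq e^{-1}\Lambda_j .
\]
Put $A_{m,3}=\sum_{j=0}^{L-1}c_{m,j}$. The bound on its norm is clear. Since $\partial_\tau c_{m,0}=0$ and $\partial_\tau c_{m,j+1}=\partial_\tau B_mc_{m,j}$, we have
\[
\partial_\tau(1-B_m)A_{m,3}=-\partial_\tau B_mc_{m,L-1},\qquad\norm{B_mc_{m,L-1}}_L\leq Ce^{-L}\eps .
\]
With \eqref{factor} and \eqref{prime}, this proves the second claim. Finally, \eqref{tail} gives
\[
\sum_{m\in\mathcal N}e^{im\tau}c_{m,0}=E+\E(e^{-L}\eps),\qquad\sum_{m\in\mathcal N}e^{im\tau}c_{m,j+1}=\E(e^{-L}\norm{G_j}_{j+1}).
\]
Summing over $j$ proves the third claim.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Define the real function
\[
W_1=\eps^{1/p}\sum_{m\in\mathcal N}\Big(A_{m,1}e^{i\theta_{m,1}}+A_{m,2}e^{i\theta_{m,2}}+\frac{A_{m,3}}{p(p-1)\kappa\eps}e^{i\theta_{m,3}}\Big).
\]
Each amplitude in the bracket has $\norm\cdot_L\lessapprox1$. By \eqref{pump} and Lemma \ref{signal},
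\[
\norm{W_1}'\lessapprox\eps^{1/p},\qquad\Box W_1=\E(e^{-L}\eps^{1/p}).
\]

Expand $\kappa W_1^p$ as a sum over ordered $p$-tuples. There are at most $(6\mu)^p$ terms $ge^{i\theta}$, and each has $\norm g_L\lessapprox\eps$. Call a term resonant if the coefficient $\sigma$ of $s$ in $\theta$ vanishes. By Lemma \ref{res}, there are exactly $p(p-1)$ resonant terms for each $m\in\mathcal N$. By \eqref{sum}, \eqref{pump} and Lemma \ref{signal}, their total is
\[
\sum_{m\in\mathcal N}A_{m,1}A_{m,2}^{p-2}A_{m,3}e^{im\tau}=\sum_{m\in\mathcal N}A_{m,3}e^{im\tau}=E+\E(e^{-L}\eps).
\]
The phases of the other terms satisfy \eqref{adm}. Summing over these terms, we define
\[
W_2=\sum_{\text{nonresonant}}\frac{e^{i\theta}}{2i\sigma}\sum_{l=0}^{L-1}B_\theta^lJ_\theta g .
\]
The terms come in conjugate pairs, so $W_2$ is real. Lemma \ref{wkb} with $j=L$ gives $\norm{W_2}'\lessapprox\eps$ and
\[
\Box W_2=\sum_{\text{nonresonant}}ge^{i\theta}+\E(e^{-L}\eps)=\kappa W_1^p-E+\E(e^{-L}\eps).
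\]
Let $W=W_1+W_2$. It is supported in $\R\times\supp\chi$, and $\norm{W^p-W_1^p}'\lessapprox\eps\cdot\eps^{(p-1)/p}$. The proposition follows. \qed

\section{Construction of the beams}\label{s4}

In this section we prove Theorem \ref{beam}.

\subsection{Setup}
By a translation and a rotation, we may assume $y=0$ and $\omega=(0,0,1)$. Then $|x-t\omega|=|z|$. A dilation of spacetime multiplies $f$ by a positive constant, so we may also assume $T=1/2$ and $\rho\leq1/2$. The set
\[
\mathcal O=\{|\tau|<1,\ |z|<1\}
\]
contains $\{|t|\leq1/2,\ |z|<1\}$. It therefore suffices to find a small solution in $\mathcal O$ which is positive for $z=0$ and vanishes for $|z|>\rho/2$.

Approximate solutions in $\mathcal O$ can be corrected if we ignore supports.

\begin{lem}\label{exact}
There are $c_0,C>0$, independent of $M$ and $\nu$, with the following property. Let $u$ and $\mathcal R$ be real, with $\norm u_{M,\nu},\norm{\mathcal R}_{M,\nu}\leq c_0$ and $\Box u-f(u)=\mathcal R$ in $\mathcal O$. Then there is a real $v$ such that $\Box(u+v)=f(u+v)$ in $\mathcal O$ and
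\[
\norm v_{M,\nu}+\norm{\partial v}_{M,\nu}\leq C\norm{\mathcal R}_{M,\nu}.
\]
\end{lem}

\begin{proof}
In terms of the frequencies $(\xi_t,\xi_x)$ dual to $(t,x)$, the operator $P=e^{-t}\Box e^t$ has the symbol
\[
-\big(1+i(\xi_t+|\xi_x|)\big)\big(1+i(\xi_t-|\xi_x|)\big).
\]
Its modulus is at least $\lra{|\xi_t|+|\xi_x|}$. Fix a compactly supported cutoff $\beta$ equal to $1$ on $\mathcal O$, and put $Gg=\beta e^tP^{-1}(\beta e^{-t}g)$. Then $G$ preserves real functions, $\Box Gg=g$ in $\mathcal O$, and $G$ and $\partial G$ are bounded in $\norm\cdot_{M,\nu}$ uniformly in $M,\nu\geq1$.

The power series of $f$ acts on a small ball of the Banach algebra, with a Lipschitz constant which tends to $0$ with the radius. The contraction principle therefore solves $v=G(f(u+v)-f(u)-\mathcal R)$, with the stated bound.
\end{proof}

Take a large integer $L_0$, and put $M_0=1$, $\nu_0=16/\rho$ and $\rho_0=0$. Following \eqref{par}, define
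\[
L_{k+1}=\big\lceil(1+\tfrac1{2p})L_k\big\rceil,\qquad M_{k+1}=L_k^4M_k,\qquad\nu_{k+1}=M_{k+1}^6\nu_k,\qquad\rho_{k+1}=\rho_k+4/\nu_k .
\]
Let $\eps_k=e^{-L_k}$ and $\norm\cdot_{(k)}=\norm\cdot_{M_k,\nu_k}$. Since $\nu_{k+1}\geq2\nu_k$, we have $\rho_k\leq\rho/2$. If $L_0\geq\nu_0$, then $M_{k+1}\leq L_k^{4(k+1)}$ and $\nu_{k+1}\leq L_k^{1+24(k+1)^2}$. Moreover $k\leq C\log L_k$. So, for large $L_0$,
\begin{equation}\label{growth}
M_{k+1}\leq\nu_{k+1}\leq e^{C(\log L_k)^3}\leq e^{\sqrt{L_k}}\qquad\text{for all }k .
\end{equation}
Thus any fixed power of $\nu_{k+1}$ is absorbed by any fixed positive power of $\eps_k$, once $L_0$ is large.

\subsection{Proof of Theorem \ref{beam}}
We construct real functions $u_k,v_k$ such that:
\begin{enumerate}[(a)]
\item $u_k$ is supported in $\{|z|\leq\rho_k\}$, and $\Box(u_k+v_k)=f(u_k+v_k)$ in $\mathcal O$;
\item $\norm{v_k}_{(k)}+\norm{\partial v_k}_{(k)}\leq\eps_k$;
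\item if $k\geq1$, then $\norm{u_k-u_{k-1}}_{(k)}\leq\eps_{k-1}^{1/(2p)}$, and $u_k-u_{k-1}=v_{k-1}$ for $z=0$.
\end{enumerate}
To start, let $u_0=0$. Lemma \ref{exact}, applied to the constant function $\eps_0/2$, gives a solution $v_0=\eps_0/2+O(\eps_0^3)$ which satisfies (b).

Suppose that $u_k$ and $v=v_k$ are given. We use the notation of Section \ref{s3} with $(L,M,\nu)=(L_k,M_k,\nu_k)$, so that $\norm\cdot'=\norm\cdot_{(k+1)}$. Let $d=1/\nu_k$, and let $\chi$ be the cutoff \eqref{cut} for the ball $\{|z|\leq\rho_k+2d\}$. Put
\[
E=2\partial^\alpha\chi\,\partial_\alpha v+v\Box\chi+\chi f(v)-f(\chi v).
\]
Then $\norm E_{(k)}\lessapprox\eps_k$, and $E$ is supported in $\R\times S$, where $S=\{\rho_k+2d\leq|z|\leq\rho_k+3d\}$. We have
\[
\Box(u_k+\chi v)-f(u_k+\chi v)=E\qquad\text{in }\mathcal O .
\]
Indeed, both sides vanish for $|z|<\rho_k+2d$, while for $|z|>\rho_k$ we have $u_k=0$ and $\Box v=f(v)$.

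Apply Proposition \ref{key} with $\eps=\nu_{k+1}^C\eps_k$, which is at most $1$ by \eqref{growth}. We obtain $W$, supported in $\{\rho_k+d\leq|z|\leq\rho_{k+1}\}$, with
\[
\norm W'\lessapprox\eps_k^{1/p},\qquad\Box W-\kappa W^p+E=\E(\eps_k^{1+1/p}).
\]
Set $u_{k+1}=u_k+\chi v+W$. It has the required support, and (c) follows from \eqref{growth}. Since $u_k$ and $W$ have disjoint supports, in $\mathcal O$ we have
\[
\Box u_{k+1}-f(u_{k+1})=(\Box W-\kappa W^p+E)-\big(f(\chi v+W)-f(\chi v)-\kappa W^p\big).
\]
By \eqref{f}, the last bracket has norm $\norm\cdot'\lessapprox\eps_k\cdot\eps_k^{(p-1)/p}+\eps_k^{(p+1)/p}\lessapprox\eps_k^{1+1/p}$. So the right side agrees in $\mathcal O$ with a real function $\mathcal R$ such that $\norm{\mathcal R}'\lessapprox\eps_k^{1+1/p}$. Also $\norm{u_{k+1}}'\leq\sum_j\eps_j^{1/(2p)}\leq c_0$. Lemma \ref{exact} now gives $v_{k+1}$ satisfying (a), with
\[
\norm{v_{k+1}}'+\norm{\partial v_{k+1}}'\leq e^{C\sqrt{L_k}}\eps_k^{1+1/p}\leq\eps_{k+1}.
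\]
This closes the induction, provided that $L_0$ is large.

By \eqref{Cn}, \eqref{growth}, (b) and (c), for every $n$ we have
\[
\norm{u_{k+1}-u_k}_{C^n}+\norm{v_k}_{C^n}\leq C_n\exp\big(2n\sqrt{L_k}-L_k/(2p)\big).
\]
The right side is summable in $k$, and for fixed $n$ its sum tends to $0$ as $L_0\to\infty$. Hence $u_k$ converges in every $C^n$ to a solution $u$ in $\mathcal O$, which is supported in $\{|z|\leq\rho/2\}$ and is as small as required. For $z=0$, (c) gives
\[
u=\sum_{k\geq0}v_k=\tfrac12\eps_0+O\big(\eps_0^{1+1/(2p)}\big)>0 .
\]
This proves Theorem \ref{beam}. \qed

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{uniq}}
Let $R$ be as in the definition of admissibility, and use the inversion of Section \ref{sinv}. Write $\phi=u-\wt u=\Omega\Phi$. Then $\phi=0$ for $r-t\geq R$, so $\Phi=0$ for $a\geq1$. We may assume $q_0<R$, since otherwise there is nothing more to prove. Put
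\[
a_0=(T_0-q_0)^{-1}\geq0,\qquad\M_0=\M\cap\{a>a_0\}.
\]

\begin{lem}\label{energy}
In $\M_0$ we have $|\Phi|\lesssim1$ and $|\Box\Phi|\lesssim|\Phi|+|\partial\Phi|$. Moreover $\Phi\in H^1(\M_0)$.
\end{lem}

\begin{proof}
The first bound is \eqref{decay}. A null form obeys
\[
|A^{\alpha\beta}\partial_\alpha v\,\partial_\beta w|\lesssim\lra{t+r}^{-1}\lra{t-r}^{-1}\sum_{|I|=|J|=1}|Z^Iv||Z^Jw| .
\]
This is standard: in each term one derivative is tangent to the outgoing light cone, and \cite[Lemma 2.1]{Yu} applies. The cubic remainder in $Q$ has gradient $O(|u|^2+|\partial u|^2)$. So \eqref{decay} gives $|\Box\phi|\lesssim\Omega^2\sum_{|I|\leq1}|Z^I\phi|$. The second bound now follows from \eqref{conf} and \eqref{Zconf}.

For $\delta>0$, the function $\Phi$ is smooth up to the boundary of $\M_0\cap\{b>\delta\}$. Let $e(c)$ be the integral of $|\Phi|^2+|\partial\Phi|^2$ over the slice $\{Y_0=c\}$ of this set. We apply the energy identity in the direction of decreasing $Y_0$. The boundaries $\{a=a_0\}$ and $\{b=\delta\}$ are null, and the slices shrink along them as $c$ decreases. Their fluxes therefore have the good sign. The flux through $\Sigma_0$ is bounded, because the data of $\Phi$ are smooth and compactly supported. Hence $e(c)\leq C+C\int_c^1e$, uniformly in $\delta$. We apply Gronwall's inequality and let $\delta\to0$.
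\end{proof}

Extend $\Phi$ by zero outside $\M$, and define $H$ by \eqref{H}.

\begin{lem}\label{ext}
Let $\B$ be a closed ball centered at a point of $\overline\M$ and disjoint from $\Sigma_0$, with $H>0$ on $\B\cap\overline\M$. Then, in the interior of $\B$, we have $\Phi\in H^1$, $\Box\Phi\in L^2$ and $|\Box\Phi|\lesssim|\Phi|+|\partial\Phi|$.
\end{lem}

\begin{proof}
Since $h\leq0$ for $r-t\leq q_0$, the set $\B\cap\M=\B\cap\{b>0\}$ lies in $\M_0$. By Lemma \ref{energy}, it suffices to show that the distributions $\partial\Phi$ and $\Box\Phi$ have no singular part on the cone.

Let $\chi\in C^\infty(\R)$ vanish on $(-\infty,1]$ and equal $1$ on $[2,\infty)$. Put $\chi_\delta=\chi(\Omega/\delta)1_{Y_0>0}$. We have $\partial^\alpha\Omega\,\partial_\alpha\Omega=-4\Omega$ and $\Box\Omega=-8$, so both $\partial\chi_\delta$ and $\Box\chi_\delta$ are $O(\delta^{-1})$. Integrate $\partial\Phi$ and $\Box\Phi$ by parts against $\chi_\delta g$, where $g$ is a test function in $\B$. The terms in which $\chi_\delta$ is differentiated are bounded by a constant times
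\[
\delta^{-1}\int_{\B\cap\M\cap\{\Omega\leq2\delta\}}|\Phi|\,dY\lesssim\int_0^1\int_{\mathbb S^2}\sup\{|\Phi(a,b,\omega)|:\ Y\in\B\cap\M,\ ab\leq2\delta\}\,d\omega\,da .
\]
Here we used $dY=\frac18(a-b)^2\,da\,db\,d\omega\leq\frac a8\,da\,d\Omega\,d\omega$, and the supremum of the empty set is $0$.

The integrand on the right is bounded. Fix $(a,\omega)$. If $\frac a2(1,\omega)\notin\B$, the integrand vanishes for small $\delta$. Otherwise $h_\infty>0$ at the corresponding point $(q,\omega)$, so $r\phi\to0$ along the outgoing ray. Since $r\phi=|Y'|\Phi$, this says that $\Phi\to0$ as $b\to0$. By dominated convergence, the integral tends to $0$ with $\delta$.
\end{proof}

The set $\mathcal S=\supp\Phi\subset\overline\M$ is compact. We must show that $H\leq0$ on $\mathcal S$. Suppose not. For small $c>0$, the function $H+2c|Y|^2$ attains its maximum over $\mathcal S$ at a point $Y_*$ with $H(Y_*)>0$. This point is not on $\Sigma_0$, because $\phi$ vanishes near every point of $\{t=0,\ h>0\}$. Choose a ball $\B$ centered at $Y_*$ as in Lemma \ref{ext}. The function $H+2c|Y|^2-c|Y-Y_*|^2$ has a strict maximum over $\mathcal S\cap\B$ at $Y_*$.

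Take a smooth probability density $\varphi$ with compact support in the open cone $\{b>0\}$, and put
\[
\psi_\delta(Y)=\int H(Y+\delta Y^1)\varphi(Y^1)\,dY^1+2c|Y|^2-c|Y-Y_*|^2 .
\]
For small $\delta>0$, this function is defined and smooth near $\B\cap\overline\M$. It satisfies $\psi_\delta''(\ell,\ell)\geq2c|\ell|^2$ for null $\ell$. As $\delta\to0$, the integral converges to $H$ uniformly on $\B\cap\overline\M$. Hence, for small $\delta$, $\psi_\delta$ attains its maximum over $\mathcal S\cap\B$ in the interior of $\B$. This contradicts Lemma \ref{ucp}. \qed

\subsection{Proof of Theorem \ref{main}}\label{s52}

\subsubsection{The uniqueness statements}
The function $h_0$ is affine on null lines. Thus $\pm h_0$ are barriers, with $(h_0)_\infty=(q-R_2)/\lra q$. If $r-t\leq-R_1$, then $h_0\leq-2t(R_1+R_2)\leq0$. Theorem \ref{uniq} with $h=h_0$ and $q_0=-R_1$ gives (i). With $h=-h_0$ and $q_0=-\infty$, it gives the first claim of (iii). In both cases we reach $\{h_0=0\}$ by continuity.

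The same argument applies when $R_2=-R_1$, and it gives $u=\wt u$ for $r>|t-R_1|$. The Cauchy data at $t=R_1$ then agree, so $u\equiv\wt u$. This recovers part (ii) of \cite[Theorem 1]{Yu}.

\subsubsection{Proof of part {\rm(ii)}}
Write $r_*=|x_*|$. For $\omega\in\mathbb S^2$, put $y=x_*-t_*\omega$, so that the ray $t\mapsto(t,y+t\omega)$ passes through $(t_*,x_*)$. Let
\[
\alpha_1=\frac{r_*^2+t_*^2-R_1^2}{2t_*},\qquad\alpha_2=t_*+R_2 .
\]
Then
\begin{equation}\label{ray}
|y|^2-R_1^2=2t_*(\alpha_1-x_*\cdot\omega),\qquad y\cdot\omega-R_2=x_*\cdot\omega-\alpha_2,\qquad h_0(t_*,x_*)=2t_*(\alpha_1-\alpha_2).
\end{equation}
The hypothesis $h_0(t_*,x_*)<0$ gives $\alpha_1<\alpha_2$ and $r_*<t_*+R_1$. We distinguish two cases.

\emph{Case 1: $r_*>t_*-R_1$ and $r_*>-R_2-t_*$.} Then $\alpha_1<r_*$ and $\alpha_2>-r_*$, so we can choose $\omega$ with $\alpha_1<x_*\cdot\omega<\alpha_2$. By \eqref{ray}, $|y|<R_1$ and $y\cdot\omega<R_2$. Since $|y+T\omega|-T\to y\cdot\omega$ as $T\to\infty$, there are $T>t_*$ and $\rho>0$ with
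\[
|y|+\rho<R_1,\qquad|y+T\omega|+\rho<T+R_2 .
\]
Take a sufficiently small beam from Theorem \ref{beam}. Its data are supported in $\{|x|<R_1\}$. By Lemma \ref{reg} they give a regular global solution $u$, which equals the beam for $0\leq t\leq T$. So $u(t_*,x_*)>0$. The Cauchy data at time $T$ are supported in $\{r<T+R_2\}$. Hence $u=0$ for $t\geq T$ and $r-t\geq R_2$, and the radiation field vanishes for $q\geq R_2$.

\emph{Case 2: $r_*\leq t_*-R_1$ or $r_*\leq-R_2-t_*$.} Put $t_0=(R_1-R_2)/2$ and $r_0=(R_1+R_2)/2$. As $-R_2<t_0<R_1$, we have $r_*<|t_*-t_0|$. Take $g\in C_c^\infty(\{|x|<r_0\})$ with $g\geq0$ and $g(0)>0$. Let $u$ be the solution with data $(0,\delta g)$ at time $t_0$, where $\delta$ is small. It is supported in $\{r<r_0+|t-t_0|\}$. So its data at $t=0$ are small and supported in $\{|x|<R_1\}$, it is regular, and it vanishes for $t\geq t_0$ and $r-t\geq R_2$.

Locally uniformly, we have
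\[
u=\delta w-\kappa\delta^pw_1+O(\delta^{p+1}),
\]
where $\Box w=0$ with data $(0,g)$ at $t_0$, and $-\Box w_1=w^p$ with zero data at $t_0$. Both $w$ and $w_1$ are odd in $t-t_0$. By Kirchhoff's formula, $w\geq0$ for $t>t_0$, and $w>0$ on the cone $r=t-t_0>0$. The backward light cone of any point with $r<t-t_0$ meets this cone after time $t_0$. By Duhamel's formula, $w_1>0$ at such points. Hence $w_1(t_*,x_*)\neq0$, and $u(t_*,x_*)\neq0$ for all small $\delta>0$. This proves (ii).

\subsubsection{Optimality in part {\rm(iii)}}
For the cubic equation, beams can be continued to null infinity.

\begin{prop}\label{scri}
Fix $y\in\R^3$ and $\omega\in\mathbb S^2$. The equation $\Box u=\pm u^3$ has regular global solutions which are positive on the ray $\{(t,y+t\omega):t\geq0\}$, and whose data and radiation field are supported in arbitrarily small neighborhoods of $y$ and of $(y\cdot\omega,\omega)$, respectively.
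\end{prop}

\begin{proof}
Use the inversion with $R>|y|$. The closure of the image of the ray is a null segment $\Gamma\subset\{a<1\}$. It joins the point of $\Sigma_0$ corresponding to $y$ to the point of the cone corresponding to $(y\cdot\omega,\omega)$. The functions $\Omega$ and $Y_0-T_0\Omega$ are affine on the line containing $\Gamma$. Each vanishes at one endpoint of $\Gamma$ and is positive at the other. So this line meets $\overline\M$ exactly in $\Gamma$.

Apply Theorem \ref{beam} in the variables $Y$, with $T=1$, to obtain a beam $U$ of radius $\rho$ around this line. By compactness, $\supp U\cap\overline\M$ lies in any given neighborhood of $\Gamma$ once $\rho$ is small. In particular it lies in $\{a<1\}$, so $U$ extends by zero to a smooth function on $\overline\M$. By \eqref{conf}, $u=\Omega U$ solves $\Box u=\pm u^3$. Its radiation field is given by Lemma \ref{reg}, and the claims about the supports follow.
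\end{proof}

Now let $t_*>0$ and $h_0(t_*,x_*)>0$. Then $\alpha_2<\alpha_1$ and $|\alpha_2|<r_*$, so we can choose $\omega$ with $\alpha_2<x_*\cdot\omega<\alpha_1$. By \eqref{ray}, $|y|>R_1$ and $y\cdot\omega>R_2$. Proposition \ref{scri} gives a regular solution $u$ with $u(t_*,x_*)>0$, whose data vanish for $|x|\leq R_1$ and whose radiation field vanishes for $q\leq R_2$. The pair $(u,0)$ is $(-\infty)$-admissible by Lemma \ref{reg}. This completes the proof of Theorem \ref{main}. \qed

\end{document}
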